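\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\var}{\textnormal{-var}}

\title{A short existence proof for the Navier-Stokes equation\\ with rough transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hofmanov\'a, Leahy and Nilssen that the periodic Navier-Stokes system with rough transport noise has weak solutions in two and three dimensions. The remainder is estimated by two applications of the Cauchy-Schwarz inequality and one bisection of the time interval. The estimate holds on all intervals and covers velocity and pressure together, so the Arzel\`a-Ascoli theorem completes the proof. No smoothing operators, localization in time or construction of rough integrals are needed. We also recover uniqueness and stability in two dimensions for constant vector fields.

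\bigskip
\noindent MSC Classification Numbers: 60L50, 60H15, 76D05, 35Q30.
\end{abstract}

\section{Introduction}

Rough path theory \cite{Ly} gives a pathwise meaning to differential equations with irregular driving signals. In Davie's formulation \cite{Da}, a solution is a path that agrees with its formal Taylor expansion up to a negligible remainder. Bailleul and Gubinelli \cite{BG} carried this point of view over to transport equations, and their theory of unbounded rough drivers was developed into an energy method in \cite{DGHT,HH}. Hofmanov\'a, Leahy and Nilssen \cite{HLN} applied it to the system
\begin{equation}\label{NS}
\partial_t u+(u\cdot\nabla)u+\nabla\mathfrak p=\nu\Delta u+(\sigma_k\cdot\nabla)u\,\dot z^k,\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
on the torus $\bT^d$, $d\in\{2,3\}$. Here the $\sigma_k$ are divergence-free vector fields, and $z$ lifts to a geometric $p$-rough path with $p\in[2,3)$. Their main theorem states that \eqref{NS} has a weak solution for every divergence-free $u_0\in L^2$.

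The difficulty is to bound the Taylor remainder of approximate solutions in terms of the energy and the rough path norm, although each use of the equation costs a derivative. The established method splits the terms into a smooth and a non-smooth part, at a spatial scale tuned to the time interval. It then applies the sewing lemma and absorbs the remainder on short intervals. In \cite{HLN} this takes four lemmas, which are followed by two compactness lemmas and a separate construction of the pressure. The shortest version of the estimate known to us is that of Hocquet, Hofmanov\'a and Nilssen \cite[Proposition 3.2]{HHN}. It rests on the same splitting, as do the recent treatment of \eqref{NS} by Li and Sobczak \cite{LS} and the higher-order theory of Nilssen and Vean \cite{NV}.

In this paper, we show that in a Hilbert scale no splitting is needed. Let $a,b,c\ge1$ measure the increment of the solution in $H^{-1}$, its first-order remainder in $H^{-2}$ and its second-order remainder in $H^{-3}$. We write each of the first two squared norms as an inner product and insert the next order of the expansion into \emph{one} factor only. The Cauchy-Schwarz inequality then moves the lost derivative to the other factor. This gives the first two of the inequalities
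\begin{equation}\label{abc}
a^2\lesssim a+b,\qquad b^2\lesssim ac+b,\qquad c\lesssim a+b,
\end{equation}
and bisecting the time interval gives the third. Together they bound $a$, $b$ and $c$. There is no parameter to choose and nothing has to be small. We apply the argument to the noise integral before the Leray projection is taken, so the pressure needs no further work.

We have not seen this way of closing the estimate elsewhere. Unlike the estimates of \cite{DGHT,HHN}, it is specific to Hilbert spaces. The other ingredients are known. The Galerkin scheme with a smoothed driver and the unprojected operators \eqref{A} are taken from \cite{HLN}, and the algebraic identities \eqref{sharp} and \eqref{deltaR} go back to \cite{BG,DGHT}. Bisection is the device used for Davie's estimate in \cite{Da,FV}, and it also underlies the sewing lemma \cite{Gu}. For uniqueness in two dimensions we replace the tensorization argument of \cite{HLN} by a translation. This is the simplest case of the flow transformation of \cite{CFO}, whose possible use is mentioned in \cite[Remark 2.16]{HLN}.

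Section \ref{s:frame} contains the definitions and statements. The remainder estimate is proved in Section \ref{s:apriori}, and the theorems are deduced in Section \ref{s:proof}.

\section{Mathematical framework and main results}\label{s:frame}

\subsection{Notation and definitions}

Fix $d\in\{2,3\}$, $\nu,T>0$ and $p\in[2,3)$. Let $\bW^\alpha$ be the Sobolev space of $\bR^d$-valued distributions on the $2\pi$-periodic torus $\bT^d$, with inner product
\[
(f,g)_\alpha=\sum_n(1+|n|^2)^\alpha\,\hat f(n)\cdot\overline{\hat g(n)}
\]
and norm $|\cdot|_\alpha$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
|(f,g)_\alpha|\le|f|_{\alpha-1}\,|g|_{\alpha+1}.
\end{equation}
Let $P$ be the Leray projection onto divergence-free fields and $Q=I-P$. We set $\bH^\alpha=P\bW^\alpha$ and $\bH^\alpha_\perp=Q\bW^\alpha$. Let $P_N$ be $P$ followed by truncation to the frequencies $|n|\le N$. These operators are orthogonal projections in every $\bW^\alpha$, and $P_N\to P$ strongly. We abbreviate $C([0,T];E)$ and $L^q(0,T;E)$ to $C_TE$ and $L^q_TE$.

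Let $\sigma_1,\dots,\sigma_K\in W^{2,\infty}(\bT^d;\bR^d)$ be divergence-free, and put $L_k=\sigma_k\cdot\nabla$. Repeated indices are summed. The operator $L_k$ is antisymmetric in $L^2$, and by the Leibniz rule it maps $\bW^{m+1}$ to $\bW^m$ for $m=0,1,2$. By duality,
\begin{equation}\label{L}
|L_kf|_{-m-1}\lesssim|f|_{-m},\qquad m=0,1,2.
\end{equation}
For $v\in\bH^0$, let $F(v)=\nu\Delta v-\nabla\cdot(v\otimes v)$. If $v\in\bH^1$, the last term equals $(v\cdot\nabla)v$, and $\langle F(v),v\rangle=-\nu|\nabla v|_0^2$. Since $d\le3$, we have $\bW^2\subset L^\infty$ and hence $L^1\subset\bW^{-2}$. Therefore
\begin{equation}\label{F}
|F(v)|_{-2}\lesssim(1+|v|_0)|v|_1,\qquad |F(v)-F(v')|_{-3}\lesssim(1+|v|_0+|v'|_0)\,|v-v'|_0.
\end{equation}

\subsection{Rough paths}\label{ss:rp}

Let $\Delta_T=\{(s,t):0\le s\le t\le T\}$, and write $\delta f_{st}=f_t-f_s$ for a path $f$. A \emph{control} is a continuous map $\omega:\Delta_T\to[0,\infty)$ with $\omega(s,\theta)+\omega(\theta,t)\le\omega(s,t)$ for $s\le\theta\le t$. For instance, $\delta\tau$ is a control if $\tau$ is continuous and nondecreasing. For a map $g$ on $\Delta_T$ and $q\ge1$, let
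\[
\|g\|_{q;t}=\sup\Big(\sum_l|g_{t_lt_{l+1}}|^q\Big)^{1/q},
\]
where the supremum runs over the partitions of $[0,t]$. The space $C^{q\var}([0,T];E)$ consists of the continuous paths $f$ with $\|\delta f\|_{q;T}<\infty$.

The canonical lift of a smooth path $z:[0,T]\to\bR^K$ is given by $Z_{st}=\delta z_{st}$ and $\ZZ^{j,k}_{st}=\int_s^tZ^j_{sr}\dot z^k_r\,dr$. A \emph{geometric $p$-rough path} is a continuous pair $\bZ=(Z,\ZZ)$ for which there are smooth paths $z^N$ whose lifts satisfy
\[
\|Z^N-Z\|_{p;T}+\|\ZZ^N-\ZZ\|_{p/2;T}\to0.
\]
The following identities hold for canonical lifts, and hence for $\bZ$:
\begin{equation}\label{chen}
\ZZ^{j,k}_{st}-\ZZ^{j,k}_{s\theta}-\ZZ^{j,k}_{\theta t}=Z^j_{s\theta}Z^k_{\theta t},\qquad \ZZ^{j,k}_{st}+\ZZ^{k,j}_{st}=Z^j_{st}Z^k_{st}.
\end{equation}
Given such a sequence, set $\rho^N_t=\|Z^N\|_{p;t}^p+\|\ZZ^N\|_{p/2;t}^{p/2}$. Appending $[s,t]$ to a partition of $[0,s]$ shows that
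\begin{equation}\label{rho}
|Z^N_{st}|^p+|\ZZ^N_{st}|^{p/2}\le\delta\rho^N_{st}.
\end{equation}
Each $\rho^N$ is continuous. Indeed, let $g$ be $Z^N$ or $\ZZ^N$, and let $r<t$. As $g$ is Lipschitz and vanishes on the diagonal, replacing a partition $(t_l)$ of $[0,t]$ by $(t_l\wedge r)$ changes the sequence $(g_{t_lt_{l+1}})_l$ by $O(t-r)$ in $\ell^1$, and hence in $\ell^q$. Moreover, $\rho^N$ converges uniformly, by the triangle inequality for $\|\cdot\|_{q;t}$.

\subsection{Formulation of the equation}

Define the operators
\begin{equation}\label{A}
A^1_{st}=Z^k_{st}L_k,\qquad A^2_{st}=\ZZ^{j,k}_{st}L_kPL_j.
\end{equation}
The following is \cite[Definition 2.7]{HLN}, written without test functions. The path $\pi$ stands for $\int_0^\cdot\nabla\mathfrak p_r\,dr$.

\begin{definition}\label{def}
A \emph{solution} of \eqref{NS} is a weakly continuous pair $(u,\pi):[0,T]\to\bH^0\times\bH^{-3}_\perp$, starting from $(u_0,0)$, such that $u\in L^\infty_T\bH^0\cap L^2_T\bH^1$ and the remainders
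\begin{align*}
u^{P,\natural}_{st}&=\delta u_{st}-\int_s^tPF(u_r)\,dr-P(A^1_{st}+A^2_{st})u_s,\\
u^{Q,\natural}_{st}&=\delta\pi_{st}-\int_s^tQF(u_r)\,dr-Q(A^1_{st}+A^2_{st})u_s
\end{align*}
are continuous from $\Delta_T$ to $\bW^{-3}$ and satisfy
\begin{equation}\label{rem}
|u^{P,\natural}_{st}|_{-3}+|u^{Q,\natural}_{st}|_{-3}\le\omega(s,t)^{3/p}
\end{equation}
whenever $\varpi(s,t)\le\ell$, for some controls $\omega,\varpi$ and some $\ell>0$.
\end{definition}

\subsection{Main results}

We first state the existence theorem \cite[Theorem 2.13]{HLN}.

\begin{theorem}\label{existence}
Let $d\in\{2,3\}$, and let $\sigma_1,\dots,\sigma_K\in W^{2,\infty}$ be divergence-free. For every $u_0\in\bH^0$ and every geometric $p$-rough path $\bZ$, the system \eqref{NS} has a solution such that
\begin{equation}\label{energy}
|u_t|_0^2+2\nu\int_0^t|\nabla u_r|_0^2\,dr\le|u_0|_0^2,\qquad t\in[0,T].
\end{equation}
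Furthermore, $u\in C^{p\var}([0,T];\bH^{-1})$, $\pi\in C^{p\var}([0,T];\bH^{-3}_\perp)$, and \eqref{rem} holds on all of $\Delta_T$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{HLN}, the energy inequality is printed as $\sup_t|u_t|_0^2+\int_0^T|\nabla u_r|_0^2\,dr\le|u_0|_0^2$. This is a misprint: the supremum is at least $|u_0|_0^2$, so it would force $\nabla u=0$. The intended inequality, which is the one derived there for the Galerkin approximations, is \eqref{energy}. The energy equality in \cite[Theorem 2.14]{HLN} is to be read in the same way.
\end{remark}

The next two statements contain \cite[Theorem 2.14 and Corollary 2.15]{HLN}.

\begin{theorem}\label{uniqueness}
Let $d=2$ and let the $\sigma_k$ be constant. Then the solution of \eqref{NS} is unique. It satisfies $u\in C_T\bH^0$ and $\pi\in C^{1\var}([0,T];\bH^{-1}_\perp)$, and equality holds in \eqref{energy}.
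\end{theorem}

\begin{corollary}\label{stability}
In the setting of Theorem \ref{uniqueness}, the map $(u_0,\sigma,\bZ)\mapsto(u,\pi)$ is continuous with values in $(C_T\bH^0\cap L^2_T\bH^1)\times C^{1\var}([0,T];\bH^{-1}_\perp)$.
\end{corollary}

\section{A priori estimate of the remainder}\label{s:apriori}

In this section, $z$ is a smooth path with canonical lift $(Z,\ZZ)$, and $\Pi$ is one of the projections $P_N$. The operators $A^1$ and $A^2$ are given by \eqref{A} with $\Pi$ in place of $P$. For $v\in C^1([0,T];\bW^0)$, we define the noise integral and its remainder by
\begin{equation}\label{wR}
w_t=\int_0^tL_kv_r\,\dot z^k_r\,dr,\qquad R_{st}=\delta w_{st}-(A^1_{st}+A^2_{st})v_s.
\end{equation}

\begin{lemma}\label{key}
Let $\tau$ be a continuous function with $\delta\tau_{st}\ge t-s$, and set $h_{st}=(\delta\tau_{st})^{1/p}$. Assume that $\delta v=\Pi(\delta\mu+\delta w)$ for a path $\mu$ in $\bW^{-2}$, and that for all $(s,t)\in\Delta_T$,
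\[
|Z_{st}|\le h_{st},\qquad|\ZZ_{st}|\le h_{st}^2,\qquad|v_t|_0\le M,\qquad|\delta\mu_{st}|_{-2}\le Mh_{st}^2.
\]
Then, with constants depending only on $p$, $\sigma$ and $M$,
\[
|\delta v_{st}|_{-1}\lesssim h_{st},\qquad|R_{st}|_{-3}\lesssim h_{st}^3,\qquad(s,t)\in\Delta_T.
\]
\end{lemma}

\begin{proof}
We omit the subscript $st$ when possible. The first-order remainder is
\begin{equation}\label{sharp}
v^\sharp:=\delta v-\Pi A^1v_s=\Pi R+\Pi(\delta\mu+A^2v_s).
\end{equation}
By \eqref{L}, we have $|A^1v_s|_{-1}\lesssim h$ and $|\delta\mu+A^2v_s|_{-2}\lesssim h^2$. Let $a,b,c$ be the smallest numbers in $[1,\infty]$ such that, for all $s<t$,
\[
|\delta v|_{-1}\le ah,\qquad|v^\sharp|_{-2}\le bh^2,\qquad|R|_{-3}\le ch^3.
\]
They are finite. Indeed, $h\ge(t-s)^{1/p}$ with $p\ge2$, while $\delta v$ and $v^\sharp$ are $O(t-s)$ and $R_{st}=\int_s^tL_k\delta v_{sr}\,\dot z^k_r\,dr-A^2_{st}v_s$ is $O((t-s)^2)$.

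\emph{Cauchy-Schwarz.} Note that $|\delta v|_0\le2M$ and $|v^\sharp|_{-1}\lesssim ah$. Inserting \eqref{sharp} into the first factor of each inner product and using \eqref{CS}, we get
\begin{align*}
|\delta v|_{-1}^2&=(v^\sharp,\delta v)_{-1}+(\Pi A^1v_s,\delta v)_{-1}\\
&\lesssim|v^\sharp|_{-2}\,|\delta v|_0+h\,|\delta v|_{-1}\lesssim(b+a)h^2,\\[4pt]
|v^\sharp|_{-2}^2&=(\Pi R,v^\sharp)_{-2}+(\Pi(\delta\mu+A^2v_s),v^\sharp)_{-2}\\
&\lesssim|R|_{-3}\,|v^\sharp|_{-1}+h^2\,|v^\sharp|_{-2}\lesssim(ca+b)h^4.
\end{align*}
Thus $a^2\lesssim a+b$ and $b^2\lesssim ac+b$.

\emph{Bisection.} By \eqref{chen}, $A^2_{st}-A^2_{s\theta}-A^2_{\theta t}=A^1_{\theta t}\Pi A^1_{s\theta}$ for $s\le\theta\le t$. Hence
\begin{equation}\label{deltaR}
R_{st}=R_{s\theta}+R_{\theta t}+A^1_{\theta t}v^\sharp_{s\theta}+A^2_{\theta t}\delta v_{s\theta}.
\end{equation}
Choose $\theta$ with $\tau_\theta=(\tau_s+\tau_t)/2$. Then \eqref{L} gives
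\[
|R_{st}|_{-3}\le\big(2^{1-3/p}c+C(b+a)\big)h_{st}^3.
\]
Since $p<3$ and $c<\infty$, it follows that $c\lesssim a+b$.

We have now proved \eqref{abc}. Its last two inequalities give $b^2\lesssim a^2+ab$, so $b\lesssim a$. The first then gives $a^2\lesssim a$. Therefore $a,b,c\lesssim1$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Existence, proof of Theorem \ref{existence}}

Let $z^N$ and $\rho^N$ be as in Section \ref{ss:rp}. All constants below are independent of $N$.

\emph{Galerkin approximation.} In the finite-dimensional space $P_N\bW^0$, consider the ODE
\[
\dot u^N=P_N\big(F(u^N)+L_ku^N\dot z^{N,k}\big),\qquad u^N_0=P_Nu_0.
\]
Since $L_k$ is antisymmetric, testing against $u^N$ gives
\begin{equation}\label{energyN}
|u^N_t|_0^2+2\nu\int_0^t|\nabla u^N_r|_0^2\,dr=|P_Nu_0|_0^2\le|u_0|_0^2.
\end{equation}
So $u^N$ exists on $[0,T]$ and is bounded in $L^\infty_T\bH^0\cap L^2_T\bH^1$. Define $w^N$ and $R^N$ by \eqref{wR} with $(v,z,\Pi)=(u^N,z^N,P_N)$, and let $\mu^N_t=\int_0^tF(u^N_r)\,dr$. Then
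\begin{equation}\label{eqN}
u^N=P_N(u_0+\mu^N+w^N).
\end{equation}

\emph{Uniform bounds.} Set
\[
\tau^N_t=t+\rho^N_t+\int_0^t|u^N_r|_1\,dr.
\]
The last term is bounded in $C^{1/2}([0,T])$. Hence, along a subsequence, $\tau^N$ converges uniformly to a continuous increasing function $\tau$. In particular, the $\tau^N$ are uniformly bounded and equicontinuous. By \eqref{F} and $p\ge2$, we have $|\delta\mu^N|_{-2}\lesssim\delta\tau^N\lesssim(\delta\tau^N)^{2/p}$. In view of \eqref{rho}, Lemma \ref{key} applies and yields
\begin{equation}\label{bounds}
|R^N_{st}|_{-3}\lesssim(\delta\tau^N_{st})^{3/p},\qquad|\delta u^N_{st}|_{-1}+|\delta w^N_{st}|_{-3}\lesssim(\delta\tau^N_{st})^{1/p}.
\end{equation}
Here the bound on $\delta w^N$ follows from the bound on $R^N$, \eqref{wR} and \eqref{L}.

\emph{Passage to the limit.} By \eqref{energyN} and \eqref{bounds}, the pairs $(u^N,w^N)$ are uniformly bounded in $\bW^0\times\bW^{-3}$ and equicontinuous in $\bW^{-1}\times\bW^{-4}$. The first space embeds compactly into the second. By the Arzel\`a-Ascoli theorem, a further subsequence converges to some $(u,w)$ in $C_T(\bW^{-1}\times\bW^{-4})$.

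Fatou's lemma, applied to the Fourier coefficients and the time integral in \eqref{energyN}, gives \eqref{energy}. Being bounded in $\bH^0$ and continuous in $\bH^{-1}$, the path $u$ is weakly continuous in $\bH^0$. By \eqref{CS},
\[
\int_0^T|u^N_r-u_r|_0^2\,dr\le\sup_r|u^N_r-u_r|_{-1}\int_0^T|u^N_r-u_r|_1\,dr\to0.
\]
So $\mu^N\to\mu:=\int_0^\cdot F(u_r)\,dr$ in $C_T\bW^{-3}$ by \eqref{F}, and \eqref{eqN} becomes
\[
u=u_0+P(\mu+w).
\]
Now let $A^1,A^2$ be given by \eqref{A}. By \eqref{L} and the strong convergence of $P_N$,
\[
R^N_{st}\to R_{st}:=\delta w_{st}-(A^1_{st}+A^2_{st})u_s\qquad\text{in }\bW^{-4}.
\]
By Fatou's lemma again, \eqref{bounds} holds for $R$, $u$, $w$ and $\tau$. In particular, $w\in C_T\bW^{-3}$, and so $R:\Delta_T\to\bW^{-3}$ is continuous by \eqref{L}. Finally, define
\[
\pi=Q(\mu+w).
\]
Then $u^{P,\natural}=PR$ and $u^{Q,\natural}=QR$, so \eqref{rem} holds on $\Delta_T$ with $\omega=C\delta\tau$. Since $|\delta\mu_{st}|_{-3}\lesssim t-s$ by \eqref{F}, we also have $|\delta u|_{-1}+|\delta\pi|_{-3}\lesssim(\delta\tau)^{1/p}$. This gives the asserted $p$-variation regularity. \qed

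\subsection{Uniqueness in two dimensions, proof of Theorem \ref{uniqueness}}

Let $(u,\pi)$ be any solution. Since $p<3$, the sums of $|u^{P,\natural}|_{-3}$, $|u^{Q,\natural}|_{-3}$ and $|Z|^3$ over a partition tend to zero with its mesh. The $L_k$ now commute with $P$, so $Q(A^1_{st}+A^2_{st})u_s=0$. Summing $u^{Q,\natural}$ over finer and finer partitions of $[0,t]$, we find
\begin{equation}\label{pressure}
\pi_t=\int_0^tQF(u_r)\,dr.
\end{equation}

Put $\xi_t=\sigma_kZ^k_{0t}$. Fix a frequency $n$ and let $\alpha_t=n\cdot\xi_t$. Let $y_t$ and $g_t$ be the $n$-th Fourier coefficients of $u_t$ and $PF(u_t)$, both of which are bounded. By the second identity in \eqref{chen}, the operator $I+A^1_{st}+A^2_{st}$ multiplies $y_s$ by
\[
1+i\delta\alpha_{st}-\tfrac12(\delta\alpha_{st})^2=e^{i\delta\alpha_{st}}+O(|Z_{st}|^3).
\]
Consequently,
\[
e^{-i\alpha_t}y_t-e^{-i\alpha_s}y_s=e^{-i\alpha_t}\int_s^tg_r\,dr+O\big(|Z_{st}|^3+|u^{P,\natural}_{st}|_{-3}\big).
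\]
Summing over partitions as before gives $e^{-i\alpha_t}y_t=y_0+\int_0^te^{-i\alpha_r}g_r\,dr$. As $PF$ commutes with translations, this says that $v_t:=u_t(\cdot-\xi_t)$ solves the unperturbed equation
\begin{equation}\label{det}
v_t=u_0+\int_0^tPF(v_r)\,dr,\qquad v\in L^\infty_T\bH^0\cap L^2_T\bH^1.
\end{equation}

The rest is classical. Ladyzhenskaya's inequality $\|f\|_{L^4}^2\lesssim|f|_0|f|_1$ gives $F(v)\in L^2_T\bW^{-1}$. The Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Te} states that any $f\in L^2_T\bH^1$ with $\partial_tf\in L^2_T\bH^{-1}$ has a version in $C_T\bH^0$ and satisfies $\frac d{dt}|f|_0^2=2\langle\partial_tf,f\rangle$. Hence $v\in C_T\bH^0$, and $v$ satisfies the energy equality. If $v'$ solves \eqref{det} with datum $u_0'$, then $f=v-v'$ satisfies
\[
\frac d{dt}|f|_0^2+2\nu|\nabla f|_0^2=-2\int_{\bT^2}\big((f\cdot\nabla)v\big)\cdot f\,dx\le C|f|_0|f|_1|v|_1\le\nu|f|_1^2+C'|v|_1^2|f|_0^2.
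\]
By Gronwall's lemma,
\begin{equation}\label{lip}
\sup_t|v_t-v'_t|_0^2+\int_0^T|v_r-v'_r|_1^2\,dr\le C(\nu,T,|u_0|_0)\,|u_0-u_0'|_0^2.
\end{equation}
Thus $v$ is unique, and so are $u_t=v_t(\cdot+\xi_t)$ and $\pi$. Translations are isometric and strongly continuous on each $\bW^\alpha$, so $u$ inherits continuity and the energy equality from $v$. Finally, \eqref{pressure} and $F(u)\in L^2_T\bW^{-1}$ give $\pi\in C^{1\var}([0,T];\bH^{-1}_\perp)$. \qed

\subsection{Stability in two dimensions, proof of Corollary \ref{stability}}

Suppose that $(u_0^m,\sigma^m,\bZ^m)\to(u_0,\sigma,\bZ)$. Then $\xi^m\to\xi$ uniformly, and $v^m\to v$ in $C_T\bH^0\cap L^2_T\bH^1$ by \eqref{lip}. Also $v(\cdot+\xi^m)\to v(\cdot+\xi)$ in $C_T\bH^0$, because $v([0,T])$ is compact in $\bH^0$, and in $L^2_T\bH^1$, by dominated convergence. Hence $u^m\to u$ in both spaces. By \eqref{pressure} and the embedding $\bW^1\subset L^4$, the $1$-variation of $\pi^m-\pi$ in $\bH^{-1}_\perp$ is at most
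\[
C\int_0^T\big(|u^m_r|_1+|u_r|_1\big)\,|u^m_r-u_r|_1\,dr,
\]
which tends to zero. \qed

\end{document}
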